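\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem*{illu}{Illustration}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\title{Adaptive non-parametric instrumental regression\\ under a minimal mixing condition}
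\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-parametric instrumental regression with an unknown operator when the observations are absolutely regular and possibly heavy-tailed. Let $q$ be the inverse of the sequence of mixing coefficients, $Q$ the tail quantile function of the response, and $\Phi(x)=\int_0^x qQ^2$. We construct an estimator, based on medians of block estimators and a hold-out choice of the dimension, which satisfies a non-asymptotic oracle risk bound. For Sobolev classes and mildly ill-posed operators we prove that the rate for independent data can be attained if and only if $\Phi(1)<\infty$, and that it can be attained adaptively if and only if $\Phi(x)=O(1/\log(1/x))$ as $x\to0$. When $O$ is replaced by $o$, the estimator needs no tuning. In the model of Asin and Johannes (2016), mixing coefficients of order $k^{-s}$ with $s>1$ and two moments thus replace $s>23$ and twelve moments, and the condition $s>1$ is sharp. We also determine the minimax rate for every polynomial decay of the mixing coefficients and of the tails.
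\end{abstract}

{\footnotesize\noindent\emph{Keywords:} Non-parametric regression, instrumental variable, absolute regularity, heavy tails, minimax theory, adaptation, median of means.\\
\emph{JEL codes:} C13, C14, C22, C26.}

\section{Introduction}

A response $Y$, an endogenous regressor $Z$ and an instrument $W$ follow a non-parametric instrumental regression model with structural function $f$ if
\begin{equation}\label{model}
Y=f(Z)+U,\qquad \E(U\mid W)=0.
\end{equation}
We observe $n$ consecutive terms of a stationary absolutely regular ($\beta$-mixing) process with this marginal law. We ask how much dependence can be allowed if a data-driven estimator of $f$ is to have the same mean integrated squared error (MISE), up to a constant, as the best estimator for independent data.

For independent observations the model has been studied extensively since \citet{NP} and \citet{DFFR}. Minimax rates are due to \citet{HH}, \citet{CR} and \citet{JS}; see \citet{MLCG} for kernel methods. Data-driven procedures are proposed by \citet{JS} for known eigenfunctions, by \citet{Ho} for series estimators, by \citet{BJ} for linear functionals, by \citet{CCK} for the supremum norm, and by \citet{TS} for Tikhonov regularisation.

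The closest work to ours is \citet{AJ}, referred to as AJ below. They select the dimension of a Galerkin estimator, and they prove an oracle bound and minimax optimality when $(Z_i,W_i)$ is absolutely regular. Their error is a bounded function of $(Z_i,W_i)$ plus independent noise with twelve moments, and they impose conditions on the joint densities of the design. For mixing coefficients $\beta_k\asymp k^{-s}$ their data-driven result is obtained when $s>23$.

Even in direct problems the known conditions for adaptation are stronger than those for estimation with known smoothness. In density estimation, summability of the $\beta_k$ gives the rate for independent data \citep{Vi}, whereas the adaptive results of \citet{CM} and \citet{Ler} are obtained for $s>3$; see the discussion in \citet{ADD}. For regression see \citet{BCV}, \citet{AJ17} and, under geometric mixing, \citet{BFP}. \citet{DM} bound empirical processes when the coefficients are not summable. Medians of means for mixing data are studied by \citet{LO} and \citet{LT}. We know of no earlier necessary and sufficient mixing condition for adaptation.

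Our approach is as follows. We cut the sample into about $\log n$ separated blocks and use only second moments within a block. One half of the blocks provides an estimator for each dimension $m$. The other half compares any two of these estimators along the direction of their difference, by a median of means. Under dependence the variance in one direction is a fraction $\Phi(1/m)$ of the bound for the total variance. A penalty that ignores the noise level is therefore large enough as soon as $\Phi(1/m)\log m\to0$. The comparison along differences is taken from \citet{Go}, and its penalised form is inspired by \citet{GL}. The multivariate median is that of \citet{NY} and \citet{HS}. The Galerkin estimator and the shape of the penalty follow \citet{JS} and AJ.

The paper makes three contributions.
\begin{enumerate}
\item We prove an oracle bound of the form obtained by AJ, for an estimator without tuning parameters, whenever $\Phi(x)=o(1/\log(1/x))$. This covers $s>1$ in the model of AJ, with two moments and no density assumptions. It also covers dependent and heteroskedastic errors with $\alpha$ moments if $1/s+2/\alpha<1$.
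\item We bound the minimax risk from above and below for arbitrary mixing rates and tails. In the mildly ill-posed case the rate for independent data is attainable if and only if $\Phi(1)<\infty$. This is the integral condition which \citet{DMR} found for the central limit theorem.
\item We show that adaptation to that rate is possible if and only if $\Phi(x)=O(1/\log(1/x))$. The condition is necessary already within the model of AJ.
\end{enumerate}
The lower bounds use processes with long holding times, as do the counterexamples of \citet{DMR}. We realise them by a dead leaves model \citep[see][]{BGR}, whose mixing coefficients can be kept below any prescribed sequence. The last step of the bound on adaptation is the two-point argument of \citet{Le} and \citet{BL}.

Section~\ref{s:meth} contains the assumptions and the estimator, Section~\ref{s:ora} the oracle bound, and Section~\ref{s:mm} the minimax theory. The proofs are in the Appendix.

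\section{Assumptions and methodology}\label{s:meth}

\paragraph{Basic model assumptions}
As in AJ, both $Z$ and $W$ are uniformly distributed on $[0,1]$. We write $\|\cdot\|$ for the norm of $L^2=L^2[0,1]$, for the Euclidean norm of a vector and for the spectral norm of a matrix. The operator $Th=\E(h(Z)\mid W)$ is unknown, and \eqref{model} gives $Tf=\E(Y\mid W)$. The coefficient $\beta(\cdot,\cdot)$ of two $\sigma$-fields is the total variation distance between their joint law and the product of the marginals.

Dependence and tails are described by two \emph{envelopes}. The first is a non-increasing sequence $\beta=(\beta_k)_{k\ge0}$ with $\beta_0=1$ and limit zero. The second is a non-increasing integrable function $Q:(0,1]\to[1,\infty)$.

\begin{ass}\label{a:data}
We have $Y_i=Y_i^\circ+\varepsilon_i$, where $X_i=(Y_i^\circ,\varepsilon_i,Z_i,W_i)$, $i\in\mathbb Z$, is strictly stationary and, for some $\sigma\ge0$,
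\begin{enumerate}
\item[(a)] $\beta\big(\sigma(X_i,i\le0),\sigma(X_i,i\ge k)\big)\le\beta_k$ for all $k\ge1$;
\item[(b)] $\P(|Y_0^\circ|>Q(x))\le x$ for all $x\in(0,1]$;
\item[(c)] $\E(\varepsilon_i\mid W_i,(\varepsilon_j,W_j)_{j<i})=0$ and $\E(\varepsilon_i^2\mid W_i)\le\sigma^2$.
\end{enumerate}
\end{ass}

Only $(Y_i,Z_i,W_i)_{i\le n}$ is observed. With $\varepsilon=0$ the assumption describes a general mixing process. In the model of AJ, $Y^\circ$ is a bounded function of $(Z,W)$, so that $Q$ is constant. For independent data with bounded $\E(Y\mid W)$ and $\Var(Y\mid W)$, take $Y^\circ=\E(Y\mid W)$. We define
\[
q(x)=\#\{k\ge0:\beta_k>x\},\qquad \Phi(x)=\int_0^x qQ^2,\qquad
\Lambda=\limsup_{m\to\infty}\Phi(1/m)\log m .
\]
Note that $\Lambda<\infty$ implies $\Phi(1)<\infty$, and that $k\beta_k\le\sum_j\beta_j\le\Phi(1)$.

For constant $Q$ we have $\Phi(x)=Q^2\sum_k(\beta_k\wedge x)$. Hence $\Phi(1/m)\le Q^2(j/m+\sum_{k\ge j}\beta_k)$, which we use with $j=\lceil\sqrt m\rceil$, and $\sum_{k\ge j}\beta_k\le\Phi(\beta_j)$. In this case, therefore,
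\begin{equation}\label{tail}
\Lambda<\infty\iff\sum_{k\ge j}\beta_k=O(1/\log j),\qquad
\Lambda=0\iff\sum_{k\ge j}\beta_k=o(1/\log j).
\end{equation}

\paragraph{Matrix and operator notations}
Let $(u_j)$ and $(v_j)$ be orthonormal bases of $L^2$, and put $\mathbf u_m=(u_1,\dots,u_m)^\top$ and $\mathbf v_m=(v_1,\dots,v_m)^\top$. We identify an element of $\cU_m=\operatorname{span}(u_1,\dots,u_m)$ with its vector of coefficients. Let
\[
T_m=\E\,\mathbf v_m(W)\mathbf u_m(Z)^\top,\qquad g_m=\E\,Y\mathbf v_m(W),\qquad f_m=T_m^{-1}g_m\in\cU_m .
\]

\begin{ass}\label{a:basis}
For some $\tau\ge1$ and all $m$, we have $\|\sum_{j\le m}u_j^2\|_\infty\le\tau^2m$ and $\|\sum_{j\le m}v_j^2\|_\infty\le\tau^2m$.
\end{ass}

\begin{ass}\label{a:gal}
Every $T_m$ is non-singular, and $\|f\|_\infty\vee\sup_m\|f_m\|_\infty\le\Gamma<\infty$.
\end{ass}

Both assumptions are made by AJ. We put
\[
B_m=\sup_{k\ge m}\|f_k-f\|,\qquad \Delta_m=\max_{k\le m}\|T_k^{-1}\|^2,\qquad
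\delta_m=m\Delta_m\Big(1+\frac{\log\Delta_m}{\log(m+2)}\Big).
\]
Since $T$ is a contraction, $\Delta_m\ge1$.

\paragraph{Block estimators}
Given $x_1,\dots,x_N$ in a normed space, consider for each $b$ the smallest closed ball centred at $x_b$ that contains more than $N/2$ of the points. Let $\med_b x_b$ be the centre with the smallest radius. Here and below, ties are broken in favour of the smallest index.

For a block length $\ell$, the $b$-th block consists of the indices $2(b-1)\ell<i\le(2b-1)\ell$. Let $\hat T_m^b$ and $\hat g_m^b$ be the empirical versions of $T_m$ and $g_m$ on this block. Let $\check f_m^b=(\hat T_m^b)^{-1}\hat g_m^b$, with $\check f_m^b=0$ if the matrix is singular.

For $n\ge2$ we use $2N$ blocks, where $N=\lceil5\log n\rceil$ and $\ell=\lfloor n/(4N)\rfloor$. The first $N$ blocks give the pilot estimators
\[
\tilde T_k=\med_{b\le N}\hat T_k^b,\qquad \tilde f_k=\med_{b\le N}\check f_k^b,\qquad
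\tilde\Delta_k=1\vee\max_{j\le k}\|\tilde T_j^{-1}\|^2,
\]
where the inverse of a singular matrix has infinite norm. Let $\hat M$ be the largest $k$ with $k^2\tilde\Delta_k\le n/\log^3n$. If $\ell=0$, or if there is no such $k$, we estimate $f$ by zero. Otherwise, for $k\le\hat M$ and a set $G$ of blocks, define the one-step estimator
\begin{equation}\label{onestep}
\hat f_k^G=\tilde f_k+\tilde T_k^{-1}\frac1{|G|}\sum_{b\in G}\big(\hat g_k^b-\hat T_k^b\tilde f_k\big).
\end{equation}
The candidates are $\hat f_k=\hat f_k^{\{1,\dots,N\}}$ for $k\le\hat M$.

\paragraph{Data-driven dimension selection}
Fix weights $\kappa_k\ge1$ with $\sum_k\kappa_kk^{-2}<\infty$. The default choice is $\kappa_k=1$. Put
\[
K_k=\big\lceil5\log\big((k+2)\tilde\Delta_k\big)\big\rceil,\qquad
\pen_k^2=\kappa_k\,\frac{k\tilde\Delta_k}{n}\,\frac{K_k}{\log(k+2)} .
\]
Then $6\le K_k\le N$ for $k\le\hat M$. From the blocks $N+1,\dots,2N$ form $K_k$ disjoint groups $G$, each consisting of $\lfloor N/K_k\rfloor$ consecutive blocks. For $j<k\le\hat M$ let
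\[
e_{jk}=\frac{\hat f_k-\hat f_j}{\|\hat f_k-\hat f_j\|},\qquad L_{jk}=\med_G\,\langle\hat f_k^G,e_{jk}\rangle,
\]
with $0/0=0$. We select a minimiser $\hat m$ over $m\le\hat M$ of
\begin{equation}\label{crit}
\crit(m)=2\pen_m+\max_{j<k\le\hat M,\ m\in\{j,k\}}\big(|\langle\hat f_m,e_{jk}\rangle-L_{jk}|-\pen_k\big)_+ ,
\end{equation}
an empty maximum being zero. The estimator $\hat f$ is the projection of $\hat f_{\hat m}$ onto the ball of radius $\log n$ in $L^2$. It depends only on the data, the two bases and the weights $\kappa$.

\section{Non-asymptotic oracle risk bound}\label{s:ora}

Let $\cA_n=\{m\ge1:4m^2\Delta_m\le n/\log^3n\}$, and let a minimum over the empty set be infinite.

\begin{theo}\label{t:ora}
Let \eqref{model} and Assumptions \ref{a:data}--\ref{a:gal} hold with $\Phi(1)<\infty$, and suppose that
\begin{equation}\label{kappa}
\tau^2(1+\Gamma)^2\limsup_{k\to\infty}\frac{\Phi(1/k)\log k}{\kappa_k}\le10^{-6}.
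\end{equation}
Then for all $n\ge2$
\begin{equation}\label{oracle}
\E\|\hat f-f\|^2\le C\Big\{\min_{m\in\cA_n}\Big(B_m^2+\frac{\kappa_m\delta_m}{n}\Big)+\beta_\ell\log^3n\Big\}.
\end{equation}
The constant $C$ depends only on $(\beta,Q,\sigma,\tau,\Gamma,\kappa)$ and on an upper bound for $\Delta_{k_0}$, where the integer $k_0$ depends only on $(\beta,Q,\sigma,\tau,\Gamma,\kappa)$.
\end{theo}

If $\Lambda=0$, then \eqref{kappa} holds for $\kappa_k=1$, whatever the values of the unknown constants. If $\Lambda<\infty$, it holds for a large constant $\kappa_k$, and for any admissible weights tending to infinity. If merely $\Phi(1)<\infty$, it holds for $\kappa_k=\log(k+2)$. The last term of \eqref{oracle} is always $O(n^{-1}\log^4n)$. It is $O(n^{-1})$, and can then be dropped, if $\beta_k=O(k^{-s})$ for some $s>1$. Together with \eqref{tail} this gives the following result in the model of AJ.

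\begin{coro}\label{c:AJ}
Let \eqref{model} and Assumptions \ref{a:basis} and \ref{a:gal} hold. Suppose that $U_i=\mu(Z_i,W_i)+\varepsilon_i$, where $\mu$ is bounded and the $\varepsilon_i$ are i.i.d., centred, square integrable and independent of the stationary process $(Z_i,W_i)$. If the mixing coefficients of that process satisfy $\sum_{k\ge j}\beta_k=o(1/\log j)$, then \eqref{oracle} holds with $\kappa_k=1$.
\end{coro}

We compare this with Theorems 3.1 and 3.2 and Corollary 3.3 of AJ. The bias term is the same, and $\delta_m$ is at most twice their variance term. If $\|T_m^{-1}\|$ is non-decreasing up to a constant, as it is on their operator classes, then $\cA_n$ contains their range of dimensions for large $n$. We do not need their density assumptions, their growth condition on the largest admissible dimension, or the divergence of the oracle dimension.

\section{Minimax optimality and the limits of adaptation}\label{s:mm}

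\subsection{Assumptions and notations}

For positive weights $w=(w_j)$ write $\|h\|_w^2=\sum_j\langle h,u_j\rangle^2/w_j$. Let $\gamma$ be non-increasing and summable, let $t$ be non-decreasing, and let $\gamma_1=t_1=1$. Denote by $P_m$ the orthogonal projection onto $\operatorname{span}(v_1,\dots,v_m)$. Given $r>0$ and $D\ge1$, let $\cP$ be the set of laws which satisfy \eqref{model}, Assumption~\ref{a:data}, $\|f\|_\gamma\le r$, and
\begin{equation}\label{link}
\|Th\|\le D\|h\|_t\quad(h\in L^2),\qquad \|P_mTh\|\ge D^{-1}\|h\|_t\quad(h\in\cU_m,\ m\ge1).
\end{equation}
This is the extended link condition of AJ, with their two constants taken equal. We keep Assumption~\ref{a:basis} throughout, and write
\[
\cR_n(\hat f)=\sup_{\cP}\E\|\hat f-f\|^2,\qquad \cR_n^*=\inf_{\hat f}\cR_n(\hat f),
\]
the infimum being over all estimators. The two standard configurations are, with $p>1/2$,
\begin{itemize}
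\item[] (P-P)\quad $\gamma_j=j^{-2p}$ and $t_j=j^{2a}$ with $a\ge0$; here we put $\nu=2p+2a+1$;
\item[] (P-E)\quad $\gamma_j=j^{-2p}$ and $t_j=\exp(j^{2a}-1)$ with $a>0$.
\end{itemize}
For lower bounds we use the \emph{trigonometric setting}. In it $u_j=v_j$, with $u_1=1$, $u_{2k}=\sqrt2\cos(2\pi k\,\cdot)$ and $u_{2k+1}=\sqrt2\sin(2\pi k\,\cdot)$, and $D\ge D_*$ for a constant $D_*$ which depends only on $t$ and is specified in Appendix~\ref{app:leaves}.

By Lemma~\ref{l:bias}, Assumption~\ref{a:gal} holds on $\cP$ with $\Gamma=\tau(1+D^2)r(\sum_j\gamma_j)^{1/2}$, and we have $B_m\le(1+D^2)r\gamma_m^{1/2}$ and $\Delta_m\le D^2t_m$. Theorem~\ref{t:ora} therefore has the following consequence.

\begin{coro}\label{c:upper}
Suppose that $\Phi(1)<\infty$ and that \eqref{kappa} holds with this $\Gamma$. Then
\[
\cR_n(\hat f)\le C\min_m\Big\{\gamma_m+\frac{\kappa_mmt_m}{n}\Big(1+\frac{\log t_m}{\log(m+2)}\Big)\Big\}+C\beta_\ell\log^3n,
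\]
where $m$ ranges over the integers with $4D^2m^2t_m\le n/\log^3n$. For bounded $\kappa$ this is $O(n^{-2p/\nu})$ in case (P-P) and $O((\log n)^{-p/a})$ in case (P-E).
\end{coro}

The two rates follow by taking $m\asymp n^{1/\nu}$, which is admissible because $\nu>2a+2$, and $m=\lfloor(\frac12\log n)^{1/(2a)}\rfloor$. They are the minimax rates for independent data.

\subsection{The minimax rate under dependence}

Let $x_n=\min\{x\in(0,1]:q(x)\le nx\}$, which exists because $q$ is right-continuous and $q(1)=0$. The role of $1/n$ is taken by
\begin{equation}\label{rho}
\rho_n=\frac1n\int_{x_n}^1qQ^2+\Big(\int_0^{x_n}Q\Big)^2 .
\end{equation}
We have $\rho_n\to0$. Moreover $\rho_n\asymp1/n$ if $\Phi(1)<\infty$, and $n\rho_n\to\infty$ otherwise (Lemma~\ref{l:rho}).

\begin{theo}\label{t:mm}
In the trigonometric setting, for all envelopes $\beta$ and $Q$ and all $\sigma\ge0$, there are $c,C>0$ such that for all large $n$
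\begin{align*}
\text{(P-P)}&\qquad c\big\{\rho_n^{2p/\nu}+\beta_{2n}\big\}\le\cR_n^*\le C\big\{\rho_n^{2p/\nu}+\beta_{\lfloor cn\rfloor}\big\},\\
\text{(P-E)}&\qquad c\,(\log(1/\rho_n))^{-p/a}\le\cR_n^*\le C\,(\log(1/\rho_n))^{-p/a}.
\end{align*}
The upper bounds hold for all bases satisfying Assumption~\ref{a:basis} and all $D\ge1$.
\end{theo}

The bounds in case (P-P) have the same order if $\beta_k=O(1/k)$ or if $\beta_k=O(\beta_{2k})$. The term $\beta_{2n}$ accounts for the event that a single dependent episode covers the whole sample.

\subsection{The price of adaptation}

Consider case (P-P), fix $0<\eta<\nu/2-1$, and put
\[
\varphi(x)=\min\{q(x)Q^2(x),1/x\},\qquad A_m=\log m\int_{m^{-1-\eta}}^{1/m}\varphi .
\]

\begin{theo}\label{t:adapt}
In the trigonometric setting, let $(\bar f_n)$ be estimators whose risk is $O(n^{-2p/\nu-\epsilon})$ for some $\epsilon>0$, uniformly over the laws in $\cP$ with $f=0$. Then there is $c>0$ such that for all large $m$ with $A_m\ge1$,
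\[
\cR_n(\bar f_n)\ge c\,(A_m/n)^{2p/\nu}\qquad\text{at the sample size } n=\lceil m^\nu A_m\rceil .
\]
If $\Lambda=\infty$, then $\limsup_mA_m=\infty$.

If $Q$ is constant, $\sigma>0$ and $a>1/2$, the assertion remains true when $\cP$ is restricted to laws which satisfy Assumptions 1--4 of AJ with suitable fixed constants.
\end{theo}

\begin{coro}\label{c:iff}
Consider case (P-P) in the trigonometric setting.
\begin{enumerate}
\item[(i)] We have $\cR_n^*=O(n^{-2p/\nu})$ if and only if $\Phi(1)<\infty$.
\item[(ii)] If $\Lambda=0$, the estimator $\hat f$ with $\kappa_k=1$ attains this rate for all $p>1/2$.
\item[(iii)] If $\Lambda<\infty$ and $p_1>1/2$, the estimator $\hat f$ with a sufficiently large constant $\kappa_k$ attains this rate for all $p\ge p_1$.
\item[(iv)] If $\Lambda=\infty$, no estimator attains this rate for two different values of $p$.
\end{enumerate}
\end{coro}

Part (i) follows from Theorem~\ref{t:mm}, and parts (ii) and (iii) from Corollary~\ref{c:upper}. For (iv), apply Theorem~\ref{t:adapt} to the smaller value of $p$, noting that $f=0$ belongs to the smoother class. By \eqref{tail}, the exact condition for adaptation in the model of AJ is $\sum_{k\ge j}\beta_k=O(1/\log j)$.

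\begin{illu}
Consider case (P-P).

(a) Let $\beta_k\asymp k^{-s}$ with $s>0$, and $Q(x)\asymp x^{-1/\alpha}$ with $1<\alpha\le\infty$. A bound on $\E|Y^\circ|^\alpha$ gives such an envelope. Then $q(x)\asymp x^{-1/s}$ and $x_n\asymp n^{-s/(1+s)}$, so that
\[
\cR_n^*\asymp\rho_n^{2p/\nu}+n^{-s},\qquad
\rho_n\asymp\begin{cases}n^{-1},&1/s+2/\alpha<1,\\ n^{-1}\log n,&1/s+2/\alpha=1,\\ n^{-2s(1-1/\alpha)/(1+s)},&1/s+2/\alpha>1.\end{cases}
\]
In the first case $\Lambda=0$. On this scale, the estimator without tuning thus attains the rate for independent data whenever any estimator does.

(b) Let $Q$ be constant and $\beta_k\asymp k^{-1}(\log k)^{-b}$. For $b\le1$ the rate $n^{-2p/\nu}$ is not attainable, and for $b\ge2$ it is attainable adaptively. For $1<b<2$ it is attainable only when $p$ is known. Here both $A_m$ and $\Phi(1/m)\log m$ are of order $(\log m)^{2-b}$. A large multiple of $\kappa_k=(\log(k+2))^{2-b}$ yields the rate $(n^{-1}(\log n)^{2-b})^{2p/\nu}$ for all $p\ge p_1$. By Theorem~\ref{t:adapt} the logarithmic factor cannot be reduced.
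\end{illu}

Two questions are left open. In the boundary case $0<\Lambda<\infty$ our constant $\kappa_k$ requires upper bounds for $\Lambda$ and $\Gamma$. Without them we lose a factor that diverges arbitrarily slowly, and we do not know whether this loss is necessary. When $\Phi(1)=\infty$, the estimator that attains the bounds of Theorem~\ref{t:mm} uses the parameters of the class, and we do not determine the best adaptive rate.

\appendix
\section*{Appendix: Proofs}

\section{Notations}

The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on the fixed parameters of the statement being proved. For a block $b$ of length $\ell$ put
\[
\Xi_m^b=\hat T_m^b-T_m,\qquad
V_m^b=\hat g_m^b-\hat T_m^bf_m=\frac1\ell\sum_{i\text{ in block }b}\big(Y_i-f_m(Z_i)\big)\mathbf v_m(W_i).
\]
Both are centred. A superscript $G$ on $\hat T$, $\Xi$ or $V$ denotes the average over $b\in G$. Since the smallest singular value is $1$-Lipschitz,
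\begin{equation}\label{gal}
\|\Xi_m^b\|\le\tfrac12\Delta_m^{-1/2}\quad\Longrightarrow\quad\|\check f_m^b-f_m\|\le2\Delta_m^{1/2}\|V_m^b\| .
\end{equation}
A random variable $\xi$ \emph{has envelope} $Q$ if $\P(|\xi|>Q(x))\le x$ for all $x$. In particular $(Y^\circ-f_m(Z))/(1+\Gamma)$ and the constant $1$ have envelope $Q$.

\section{Preliminary results}

We use two known facts. The first is Theorem~2.1 of \citet{Vi}, in the form stated in the proof of Lemma~B.2 of AJ. The second is the coupling lemma of \citet{Be}, applied inductively.

\begin{lem}\label{l:known}
Let Assumption~\ref{a:data}(a) hold.
\begin{enumerate}
\item[(a)] There are measurable functions $\pi_k$ with values in $[0,1]$ and $\E\pi_k(X_0)\le\beta_k$ such that for all square integrable $h$ and all $\ell$,
\[
\Var\sum_{i=1}^\ell h(X_i)\le\ell\,\E\Big[h^2(X_0)\Big(1+4\sum_{k=1}^{\ell-1}\pi_k(X_0)\Big)\Big].
\]
\item[(b)] Consider finitely many successive blocks of the process, with at least $k$ indices between any two of them. On an enlarged probability space there are independent blocks with the same individual laws, each of which differs from the original block with probability at most $\beta_k$.
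\end{enumerate}
\end{lem}

\begin{lem}\label{l:med}
Let $x_1,\dots,x_N$ be independent with $\P(\|x_b-x\|>y)\le\pi$ for all $b$. Then $\P(\|\med_bx_b-x\|>3y)\le(4\pi)^{N/2}$.
\end{lem}

\begin{proof}
Suppose that more than $N/2$ points lie within $y$ of $x$. Each of them has radius at most $2y$, and hence so has the selected point. Its ball contains one of these points, so it lies within $3y$ of $x$. The supposition fails with probability at most $2^N\pi^{N/2}$.
\end{proof}

\begin{lem}\label{l:rho}
We have $q(x)\le nx_n$ for $x\ge x_n$ and $q(x)\ge nx_n$ for $x<x_n$. Moreover
\[
x_nQ(x_n)\le\rho_n^{1/2},\qquad 1/n\le\rho_n\le\Phi(1)/n,\qquad x_n\to0,\qquad \rho_n\to0,
\]
and $n\rho_n\to\infty$ if $\Phi(1)=\infty$.
\end{lem}

\begin{proof}
The bounds on $q$, and $1/n\le x_n\to0$, follow from the definition of $x_n$ and the monotonicity of $q$. Next, $x_nQ(x_n)\le\int_0^{x_n}Q\le\rho_n^{1/2}$ and $\rho_n\ge(1-x_n)/n+x_n^2\ge1/n$. By the Cauchy--Schwarz inequality,
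\[
\Big(\int_0^{x_n}Q\Big)^2\le x_n\int_0^{x_n}Q^2\le\frac1n\int_0^{x_n}qQ^2,
\]
so $\rho_n\le\Phi(1)/n$. The first term of \eqref{rho} is at most $x_nQ(x_n)\int_0^1Q$, so both terms tend to zero. Finally, $n\rho_n\ge\int_{x_n}^1qQ^2\to\Phi(1)$.
\end{proof}

\begin{lem}\label{l:mom}
Let Assumptions \ref{a:data}--\ref{a:gal} hold, and consider a block of length $\ell\le n$.
\begin{enumerate}
\item[(a)] If $\Phi(1)<\infty$, then $\ell\,\E\|V_m^b\|^2\le Cm$ and $\ell\,\E\|\Xi_m^b\|^2\le Cm^2$. For every unit vector $z$,
\[
\ell\,\E(z^\top V_m^b)^2\le mw_m,\qquad w_m:=2\sigma^2/m+8\tau^2(1+\Gamma)^2\Phi(1/m).
\]
\item[(b)] If $x_n<1$, then $\E\|V_m^b\|\le C(m\rho_nn/\ell)^{1/2}$ and $\E\|\Xi_m^b\|\le Cm(\rho_nn/\ell)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi$ have envelope $Q$, and let $0\le\pi\le1$ with $\E\pi\le x$. For $y>0$, the expectation $\E\pi\1\{|\xi|>y\}$ is at most $x$ and at most the Lebesgue measure of $\{Q>y\}$. Integrating over $y$ gives
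\begin{equation}\label{bath}
\E\,\pi|\xi|^k\le\int_0^xQ^k,\qquad k=1,2.
\end{equation}
Let $\xi_i$ and $H_i$ be fixed functions of $X_i$, where $H_i$ is a Euclidean vector with $\|H_i\|\le1$ and $\E\|H_i\|^2\le x$. Apply Lemma~\ref{l:known}(a) to each coordinate. Then apply \eqref{bath} to $\pi=\|H_0\|^2\pi_k(X_0)$, with $\pi_0=1$, whose mean is at most $\beta_k\wedge x$. This yields
\begin{equation}\label{var}
\E\Big\|\sum_{i=1}^\ell(\xi_iH_i-\E\xi_iH_i)\Big\|^2\le4\ell\sum_{k<\ell}\int_0^{\beta_k\wedge x}Q^2=4\ell\int_0^x(q\wedge\ell)Q^2 .
\end{equation}

(a) By Assumption~\ref{a:data}(c), the terms $\varepsilon_iz^\top\mathbf v_m(W_i)$ are centred and uncorrelated, with variance at most $\sigma^2$. For the remaining part of $V_m^b$, use \eqref{var} with $\xi=(Y^\circ-f_m(Z))/(1+\Gamma)$. Take $H=\mathbf v_m(W)/(\tau\sqrt m)$ and $x=1$ for the norm. Take $H=z^\top\mathbf v_m(W)/(\tau\sqrt m)$ and $x=1/m$ for the direction $z$. For $\Xi_m^b$ take $\xi=1$ and $H=\mathbf v_m(W)\mathbf u_m(Z)^\top/(\tau^2m)$ with the Frobenius norm.

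(b) The noise $\varepsilon$ contributes at most $\sigma(m/\ell)^{1/2}$ to $\E\|V_m^b\|$, and $n\rho_n\ge1$. With the same choices of $\xi$ and $H$, it therefore suffices to show that
\[
\E\Big\|\frac1\ell\sum_{i=1}^\ell(\xi_iH_i-\E\xi_iH_i)\Big\|\le10(\rho_nn/\ell)^{1/2}.
\]
Replace $\xi$ by $\xi\1\{|\xi|\le Q(x_n)\}$, which has envelope $Q\wedge Q(x_n)$. By \eqref{bath} this changes the left side by at most $2\int_0^{x_n}Q\le2\rho_n^{1/2}$.

Cut $\{1,\dots,\ell\}$ into consecutive pieces of length $q_n=q(x_n)$, the last one possibly shorter. The centred sum over a piece of length $l$ has norm at most $2lQ(x_n)$. By \eqref{var} and Lemma~\ref{l:rho}, its second moment is at most
\[
4l\Big(x_nq_nQ^2(x_n)+\int_{x_n}^1qQ^2\Big)\le4ln\rho_n .
\]
Apply Lemma~\ref{l:known}(b) separately to the odd and to the even pieces. Since $\beta_{q_n}\le x_n$, the coupling costs at most $4x_nQ(x_n)\le4\rho_n^{1/2}$. Each of the two resulting sums of independent terms contributes at most $2(\rho_nn/\ell)^{1/2}$.
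\end{proof}

The next lemma is of a standard type \citep[cf.][]{JS}.

\begin{lem}\label{l:bias}
On $\cP$ we have $\Delta_m\le D^2t_m$, $\|f_m-f\|\le(1+D^2)r\gamma_m^{1/2}$ and
$\|f\|_\infty\vee\|f_m\|_\infty\le\tau(1+D^2)r(\sum_j\gamma_j)^{1/2}$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{link}. Let $f_{(m)}$ be the projection of $f$ onto $\cU_m$. Since $P_mT(f_m-f)=0$, condition \eqref{link} gives
\[
\|f_m-f_{(m)}\|_t\le D^2\|f-f_{(m)}\|_t\le D^2r(\gamma_m/t_m)^{1/2}.
\]
Hence $\|f_m-f_{(m)}\|\le D^2r\gamma_m^{1/2}$. This gives the second bound, and also $\|f_m\|_\gamma\le(1+D^2)r$. Summation by parts and Assumption~\ref{a:basis} show that $\sum_j\gamma_ju_j^2\le\tau^2\sum_j\gamma_j$. The last bound follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{t:ora}}

We have $\|\hat f-f\|\le\log n+\Gamma$, and the minimum in \eqref{oracle} is at least $1/n$. We may thus assume that $n$ exceeds a constant $n_0$, chosen so that also $\log n\ge\Gamma$ and $\ell\ge n/(8N)$. By Lemma~\ref{l:known}(b), replacing the $2N$ blocks by independent ones changes the risk by at most $2N\beta_\ell(2\log n)^2\le C\beta_\ell\log^3n$. \emph{In the rest of this section the blocks are independent.}

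Let $\cK=\{k:k^2\Delta_k\le4n/\log^3n\}$. For a constant $C_1$ chosen below, let $\Omega$ be the event
\[
\|\tilde T_k-T_k\|^2\le C_1\frac{Nk^2}{n}\quad(k\le\sqrt n),\qquad
\|\tilde f_k-f_k\|^2\le C_1\frac{Nk\Delta_k}{n}\quad(k\in\cK).
\]
It depends only on the first $N$ blocks. Put
\[
\zeta=\max_{j<k\le\hat M}\big(|L_{jk}-\langle f_k,e_{jk}\rangle|-\pen_k\big)_+ .
\]
The proof uses Propositions \ref{p:pilot} and \ref{p:dev}, which are shown afterwards.

\begin{proof}[Proof of Theorem \ref{t:ora}]
For $j<k\le\hat M$, the definition \eqref{crit} gives
\begin{align*}
\|\hat f_k-\hat f_j\|&\le|\langle\hat f_k,e_{jk}\rangle-L_{jk}|+|\langle\hat f_j,e_{jk}\rangle-L_{jk}|\\
&\le(\crit(k)-\pen_k)+(\crit(j)+\pen_k)=\crit(j)+\crit(k).
\end{align*}
Hence $\|\hat f_{\hat m}-\hat f_m\|\le2\crit(m)$ for every $m\le\hat M$. Each pair $(j,k)$ in \eqref{crit} has $k\ge m$, so that $\|\hat f_m-f_k\|\le\|\hat f_m-f\|+B_m$. Consequently $\crit(m)\le2\pen_m+\|\hat f_m-f\|+B_m+\zeta$. The final projection does not increase the distance to $f$, and therefore
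\[
\|\hat f-f\|\le3\|\hat f_m-f_m\|+5B_m+4\pen_m+2\zeta\qquad(m\le\hat M).
\]
Let $m\in\cA_n$. By Proposition~\ref{p:pilot}, on $\Omega$ we have $m\le\hat M$ and $\pen_m^2\le C\kappa_m\delta_m/n$, while $\Omega^c$ contributes at most $Cn^{-4}\log^2n$ to the risk. Proposition~\ref{p:dev} bounds the two remaining terms.
\end{proof}

\begin{prop}\label{p:pilot}
For suitable $C_1$ and $n_0$ we have $\P(\Omega^c)\le2n^{-4}$. On $\Omega$ we have $\cA_n\subset\{1,\dots,\hat M\}\subset\cK$, and $1/4\le\tilde\Delta_k/\Delta_k\le4$ for all $k\le\hat M$.
\end{prop}

\begin{proof}
Let $\pi=\ee^{-2}/4$. By Lemma~\ref{l:mom}(a) and Markov's inequality, $\P(9\|\Xi_k^b\|^2>C_1Nk^2/n)\le\pi$ for large $C_1$. For $k\in\cK$, the premise of \eqref{gal} fails with probability at most $CNk^2\Delta_k/n\le C/\log^2n$. Hence also $\P(9\|\check f_k^b-f_k\|^2>C_1Nk\Delta_k/n)\le\pi$ for large $C_1$ and $n_0$. By Lemma~\ref{l:med}, each of the at most $2\sqrt n$ inequalities defining $\Omega$ fails with probability at most $\ee^{-N}\le n^{-5}$.

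Put $y_k=k(\log^3n/n)^{1/2}$. The smallest singular value is $1$-Lipschitz. So on $\Omega$, for $k\le\sqrt n$ and large $n_0$,
\[
|\tilde\Delta_k^{-1/2}-\Delta_k^{-1/2}|\le k(C_1N/n)^{1/2}\le y_k/2 .
\]
If $k\le\hat M$, then $\tilde\Delta_k^{-1/2}\ge y_k$. Hence $(\tilde\Delta_k/\Delta_k)^{1/2}\in[1/2,3/2]$ and $k\in\cK$. If $k\in\cA_n$, then $\Delta_k^{-1/2}\ge2y_k$. Hence $\tilde\Delta_k^{-1/2}\ge y_k$, that is, $k\le\hat M$.
\end{proof}

\begin{prop}\label{p:dev}
For $m\in\cA_n$ we have $\E\1_\Omega\|\hat f_m-f_m\|^2\le Cm\Delta_m/n$. Moreover $\E\1_\Omega\zeta^2\le C/n$.
\end{prop}

\begin{proof}
From \eqref{onestep},
\begin{equation}\label{dec}
\hat f_k^G-f_k=\tilde T_k^{-1}V_k^G+\tilde T_k^{-1}(\tilde T_k-\hat T_k^G)(\tilde f_k-f_k).
\end{equation}
On $\Omega$ and for $k\le\hat M$, the squared norm of the second term is at most
\[
C\tilde\Delta_k\Big(\frac{Nk^2}{n}+\|\Xi_k^G\|^2\Big)\frac{Nk\Delta_k}{n}.
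\]
Here $\E\|\Xi_k^G\|^2\le CNk^2/n$ by Lemma~\ref{l:mom}(a), and $N^2k^2\Delta_k/n\le C/\log n$ because $k\in\cK$. For $G=\{1,\dots,N\}$ we have $\E\|V_m^G\|^2\le Cm/(N\ell)\le Cm/n$. Since $\tilde\Delta_m\le4\Delta_m$ on $\Omega$, the first assertion follows.

Now condition on the first $N$ blocks and suppose that $\Omega$ occurs. This fixes $\hat M$, the pilot estimators, the directions $e_{jk}$ and the groups. Each group used at level $k$ has $\ell|G|\ge n/(16K_k)$. By \eqref{dec} and the directional bound of Lemma~\ref{l:mom}(a), the independent variables $\langle\hat f_k^G-f_k,e_{jk}\rangle$ have second moments at most
\[
\varsigma_k^2:=\frac{k\tilde\Delta_k}{n}\Big(32K_kw_k+\frac{C}{\log n}\Big).
\]
Let $R_{jk}=|L_{jk}-\langle f_k,e_{jk}\rangle|$. Markov's inequality and Lemma~\ref{l:med} give $\P(R_{jk}>y)\le(6\varsigma_k/y)^{K_k}$. For $y_0\ge6\ee\varsigma_k$ it follows that
\begin{equation}\label{excess}
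\E(R_{jk}-y_0)_+^2\le\int_{y_0}^\infty2y\,(6\varsigma_k/y)^{K_k}\,dy\le y_0^2\,\ee^{-K_k}.
\end{equation}

By \eqref{kappa}, $\limsup_kw_k\log(k+2)/\kappa_k\le8\cdot10^{-6}<(2304\,\ee^2)^{-1}$. Hence there is $k_0$ with
\[
36\,\ee^2\cdot32\,w_k\log(k+2)\le\kappa_k/2\qquad(k>k_0).
\]
Choose $n_0$ such that $36\,\ee^2C/\log n\le1/2$. Since $\kappa_kK_k/\log(k+2)\ge1$, we obtain $\pen_k\ge6\ee\varsigma_k$ for $k>k_0$. Using \eqref{excess} and $K\ee^{-K}\le5\ee^{-4K/5}$, for these $k$,
\[
\sum_{j<k}\E(R_{jk}-\pen_k)_+^2\le\frac{\kappa_kk^2\tilde\Delta_k}{n}K_k\ee^{-K_k}
\le\frac{5\kappa_kk^2\tilde\Delta_k}{n\big((k+2)\tilde\Delta_k\big)^4}\le\frac{5\kappa_k}{nk^2}.
\]
The sum over $k$ is at most $C/n$. For $k\le k_0$, \eqref{excess} with $y_0=6\ee\varsigma_k$ gives $\E R_{jk}^2\le4y_0^2\le C/n$, because $\tilde\Delta_k\le4\Delta_{k_0}$. Summing over all pairs proves the second assertion.
\end{proof}

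\section{Proof of the upper bounds in Theorem \ref{t:mm}}

In this section $N\ge6$ is a fixed integer, and we use $N$ blocks of length $\ell=\lfloor n/(2N)\rfloor$. Let $f_m^*$ be the projection of $\med_{b\le N}\check f_m^b$ onto the ball of radius $r$. This ball contains $f$, so the loss is at most $4r^2$. By Lemma~\ref{l:known}(b) we may treat the blocks as independent, at a cost of $4r^2N\beta_\ell$.

Put $\vartheta^2=mt_m\rho_n$. By \eqref{gal}, Lemmas \ref{l:mom}(b) and \ref{l:bias} and Markov's inequality,
\[
\P(\|\check f_m^b-f_m\|>y)\le C\sqrt m\,\vartheta+C\vartheta/y\qquad(y>0).
\]
Lemma~\ref{l:med} then gives
\[
\P\big(\|\med_b\check f_m^b-f_m\|>3y\big)\le C(m\vartheta^2)^{N/4}+C(\vartheta/y)^{N/2}.
\]
We integrate this bound against $y\,dy$ over $\vartheta\le y\le2r$, using $N/2>2$, and add the bias from Lemma~\ref{l:bias}. For large $n$ and all $m$ we obtain
\[
\cR_n(f_m^*)\le C\big\{\gamma_m+mt_m\rho_n+(m^2t_m\rho_n)^{N/4}+\beta_\ell\big\}.
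\]

In case (P-P) take $m=\lceil\rho_n^{-1/\nu}\rceil$ and $N\ge8p/(2p-1)$. Then $m^2t_m\rho_n\asymp m^{1-2p}$, and the first three terms are $O(m^{-2p})$.

In case (P-E) take $N=6$ and $m=\lfloor(\frac12\log(1/\rho_n))^{1/(2a)}\rfloor$, so that $t_m\le\rho_n^{-1/2}$. For large $n$ we have $q(x_n)\le nx_n\le\ell$, and hence $\beta_\ell\le x_n\le\rho_n^{1/2}$. Thus $\gamma_m$ is the dominant term. \qed

\section{A family of dependent processes}\label{app:leaves}

From now on we work in the trigonometric setting. The construction has three ingredients.

\paragraph{A base law}
Let $\Pi$ be a law of $(Z,W)$ which has uniform marginals, dominates half of the Lebesgue measure, and has an operator $T_0$ with $T_0u_j=\lambda_ju_j$ and $\lambda_j^2\asymp1/t_j$. Such laws exist:
\begin{itemize}
\item In case (P-E), take the density $1+c\sum_{j\ge2}t_j^{-1/2}u_j(z)u_j(w)$ with small $c$.
\item In case (P-P) with $a>1/2$, take the density $1+c\sum_{k\ge1}\pm k^{-a}\cos2\pi k(z-w)$ with small $c$. By the Paley--Zygmund theorem this series is bounded for almost all choices of signs \citep{Ka}.
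\item In case (P-P) with $a\le1/2$, let $Z=W+\xi$ modulo $1$, with $\xi$ independent of $W$. Here the law of $\xi$ is the equal mixture of the uniform law and the law with characteristic function $(1+y^2)^{-a/2}$.
\end{itemize}
Then $T_0$ satisfies \eqref{link} with some constant $D_0\ge1$, and we set $D_*=2D_0$. Let $\chi(z,w)=(u_2(z)-\lambda_2u_2(w))/3$. We have $|\chi|\le1$, $\E_\Pi(\chi\mid W)=0$ and $\int\chi(z,w)u_2(z)\,dz=1/3$.

\paragraph{Cells}
For $1\le j\le m$ let $I_j=((j-1)/m,j/m]$ and $J_j=\{w\in[0,1]:\{2w\}\in I_j\}$, where $\{\cdot\}$ is the fractional part. Both sets have measure $1/m$. Let $\psi_j$ vanish outside $J_j$, satisfy $|\psi_j|\le1/3$, and be orthogonal to $u_1$ and $u_2$. For $S=\pm1$,
\[
\Pi_{j,S}(dz,dw)=m\1_{J_j}(w)\,\Pi(dz,dw)+Sm\,\psi_j(w)u_2(z)\,dz\,dw
\]
is a probability measure, because $|\psi_j(w)u_2(z)|<1/2$.

\paragraph{Leaves}
Fix a measurable $h:(0,1)\to[0,1/2]$ and $\omega\in\{0,1\}^m$. Let $L(x)=q(x)$ if $h(x)>0$, and $L(x)=1$ otherwise. Consider a Poisson process of \emph{leaves} $(i,x,S)\in\mathbb Z\times(0,1)\times\{-1,1\}$ whose intensity, for each $i$ and $S$, is
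\[
\frac{1+S\omega_jh(x)}{2}\,\frac{dx}{(3-x)L(x)},\qquad x\in I_j .
\]
The leaf $(i,x,S)$ has \emph{level} $x$ and \emph{covers} the times $i,\dots,i+L(x)-1$. At each time, the covering leaf with the smallest level is \emph{visible}.

Given the leaves, the observations are drawn independently. If a leaf with level $x\in I_j$ and sign $S$ is visible at time $i$, then $(Z_i,W_i)\sim\Pi_{j,S}$ and $Y_i=Q(x)\chi(Z_i,W_i)$. If no leaf covers $i$, then $(Z_i,W_i)\sim\Pi$ and $Y_i=Q(1)\chi(Z_i,W_i)$. Let $\P_\omega$ be the law of the first $n$ observations, and put
\[
d_j=\int_{I_j}Qh,\qquad F_\omega=\frac m9\sum_j\omega_jd_j\psi_j,\qquad f_\omega=T_0^{-1}F_\omega .
\]

\begin{lem}\label{l:leaves}
There is $r_0>0$, depending only on $r$ and $t$, such that if $\|f_\omega\|_\gamma\le r_0$, the process belongs to $\cP$ with $\varepsilon=0$ and structural function $f_\omega$. If $\omega$ and $\omega'$ differ only in that $\omega_j=1$ and $\omega_j'=0$, then
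\begin{equation}\label{kl}
\KL(\P_\omega\,\|\,\P_{\omega'})\le\frac12\int_{I_j}h^2\Big(1+\frac nq\Big).
\end{equation}
\end{lem}

\begin{proof}
\emph{Marginal law.} The process is strictly stationary. The levels of the leaves covering a given time form a Poisson process with intensity $dx/(3-x)$. None of them lies below $x$ with probability $(3-x)/3$. Hence the visible level has density $1/3$ on $(0,1)$. Given that it equals $x\in I_j$, the visible sign has mean $\omega_jh(x)$. It follows that $\P(|Y|>Q(x))\le x/3$, and that $(Z,W)$ has the law
\[
\Pi(dz,dw)+F'_\omega(w)u_2(z)\,dz\,dw,\qquad F_\omega'=\frac m3\sum_j\omega_j\Big(\int_{I_j}h\Big)\psi_j .
\]
Its marginals are uniform, and its operator is $T_\omega=T_0+\langle\cdot,u_2\rangle F_\omega'$. The properties of $\chi$ give $\E(Y\mid W)=F_\omega$. Since $F_\omega$ is orthogonal to $u_2$, so is $f_\omega$. Thus $T_\omega f_\omega=F_\omega$, which is \eqref{model}.

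\emph{Link condition.} As $Q\ge1$, we have $\|F_\omega'\|\le3\|F_\omega\|\le3\|f_\omega\|\le3r_0$. Hence $\|(T_\omega-T_0)g\|\le3r_0t_2^{1/2}\|g\|_t$ for all $g$. With $r_0=\min\{r,(6D_0t_2^{1/2})^{-1}\}$, the operator $T_\omega$ satisfies \eqref{link} with the constant $2D_0$.

\emph{Mixing.} The observations up to time $0$ and those from time $k\ge1$ on are linked only through the leaves that cover both $0$ and $k$. The mean number of these leaves is
\[
\int_0^1\frac{(L(x)-k)_+}{(3-x)L(x)}\,dx\le\frac12\int_0^1\1\{q(x)>k\}\,dx=\frac{\beta_k}2 .
\]
Generate the future again, replacing only these leaves by an independent copy. The new future has the same law as the old one and is independent of the past. The two coincide when both sets of leaves are empty. This proves Assumption~\ref{a:data}(a).

\emph{Divergence.} The sample is obtained from the leaves meeting $\{1,\dots,n\}$ by a Markov kernel that does not depend on $\omega$. A leaf of level $x$ meets this set for $n+L(x)-1$ starting times. The divergence between Poisson processes with finite intensities $y\,d\mu$ and $d\mu$ is $\int(y\log y-y+1)\,d\mu\le\int(y-1)^2d\mu$. Here $y=1+Sh(x)$ for $x\in I_j$ and $y=1$ elsewhere, which gives \eqref{kl}.
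\end{proof}

In case (P-P) we take $\psi_j(w)=\psi(m\{2w\}-j+1)$, where $\psi\neq0$ is smooth and compactly supported in $(0,1)$, with $\int\psi=0$ and $|\psi|\le1/3$. These functions have mean zero and period $1/2$, so they are orthogonal to $u_1$ and $u_2$.

\begin{lem}\label{l:sob}
In case (P-P), uniformly in $m$ and in $g=\sum_jc_j\psi_j$,
\[
\|T_0^{-1}g\|^2\asymp m^{2a-1}\sum_jc_j^2,\qquad \|T_0^{-1}g\|_\gamma^2\asymp m^{2p+2a-1}\sum_jc_j^2 .
\]
In particular, $\|f_\omega\|^2\asymp m^{2a+1}\sum_j\omega_jd_j^2$ and $\|f_\omega\|_\gamma^2\asymp m^\nu\sum_j\omega_jd_j^2$.
\end{lem}

\begin{proof}
Let $\Sigma(y)=\sum_ii^{2y}\langle g,u_i\rangle^2$. For integers $y\ge0$, disjointness of the supports gives $\Sigma(y)\asymp\|g^{(y)}\|^2\asymp m^{2y-1}\sum_jc_j^2$. The function $\log\Sigma$ is convex. The bounds at $\lfloor y\rfloor$, $\lfloor y\rfloor+1$ and $\lfloor y\rfloor+2$ therefore imply the same two-sided bound at any real $y\ge0$. Take $y=a$ and $y=p+a$.
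\end{proof}

\section{Proof of the lower bounds in Theorem \ref{t:mm}}

\paragraph{Choice of $h$}
Let $m\le1/x_n$. We claim that there is a function $h_0:(0,1)\to[0,1]$ with
\begin{equation}\label{h0}
n\int_{I_j}\frac{h_0^2}{q}\le2\quad(j\le m),\qquad \sum_j\Big(\int_{I_j}Qh_0\Big)^2\ge\frac{\rho_n}4 .
\end{equation}

Suppose first that $n^{-1}\int_{1/m}^1qQ^2\ge\rho_n/2$. Put $h_0^2=mq(j/m)/n$ on $I_j$. This is at most $mx_n\le1$ by Lemma~\ref{l:rho}. The first part of \eqref{h0} holds because $q\ge q(j/m)$ on $I_j$. The second holds because, for $j<m$,
\[
\Big(\int_{I_j}Qh_0\Big)^2\ge\frac{q(j/m)Q^2(j/m)}{mn}\ge\frac1n\int_{I_{j+1}}qQ^2 .
\]

Otherwise put $h_0=1$ on $(0,x_n)$, $h_0=qQ/(n\rho_n^{1/2})$ on $[x_n,1/m]$, and $h_0=0$ elsewhere. By Lemma~\ref{l:rho}, $h_0\le1$, and each of the two intervals contributes at most $1$ to $n\int h_0^2/q$. Since $\int_0^{x_n}Q\le\rho_n^{1/2}$,
\[
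\int_{I_1}Qh_0\ge\rho_n^{-1/2}\Big\{\Big(\int_0^{x_n}Q\Big)^2+\frac1n\int_{x_n}^{1/m}qQ^2\Big\}\ge\frac{\rho_n^{1/2}}2 .
\]
This proves the claim.

By \eqref{h0}, for every $0<\varrho\le\rho_n/16$ there is $\theta\le1/2$ such that $h=\theta h_0$ gives $\sum_jd_j^2=\varrho$. The divergences in \eqref{kl} are then at most $3/8$. By Pinsker's inequality, neighbouring laws $\P_\omega$ are at total variation distance less than $1/2$.

\paragraph{Case (P-P)}
Take $m=\lfloor\rho_n^{-1/\nu}\rfloor$. For large $n$ we have $1\le m\le\rho_n^{-1/2}\le1/x_n$. Let $\varrho=c_1\rho_n$ with a small constant $c_1$. By Lemma~\ref{l:sob}, $\|f_\omega\|_\gamma^2\le Cc_1\le r_0^2$, so all the laws belong to $\cP$.

Given an estimator $\bar f$, write its projection onto the span of the $T_0^{-1}\psi_j$ as $\frac m9\sum_j\bar d_jT_0^{-1}\psi_j$. Lemma~\ref{l:sob} gives
\[
\|\bar f-f_\omega\|^2\ge cm^{2a+1}\sum_j(\bar d_j-\omega_jd_j)^2 .
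\]
If $\omega$ and $\omega'$ are neighbours with $\omega_j=1$ and $\omega_j'=0$, the bound on the total variation distance implies $\E_\omega(\bar d_j-d_j)^2+\E_{\omega'}\bar d_j^{\,2}\ge d_j^2/4$. Averaging over $\omega$, as in Assouad's lemma, yields
\[
\cR_n^*\ge cm^{2a+1}\varrho\ge c\rho_n^{2p/\nu}.
\]

For the term $\beta_{2n}$, take $m=1$ and let $h$ be a small positive constant. We obtain two laws in $\cP$, with $f_0=0$ and with $f_1\ne0$ independent of $n$. Leaves of level below $\beta_{2n}$ have length $q(x)>2n$. The mean number of such leaves that meet $\{1,\dots,n\}$ is at most $1$. Under both laws, the mean number that cover this set and have $S=1$ is at least $\beta_{2n}/12$.

So with probability at least $\beta_{2n}/(12\ee)$, exactly one leaf of level below $\beta_{2n}$ meets $\{1,\dots,n\}$, and it covers this set and has $S=1$. This leaf is then visible throughout. As $h$ is constant, the conditional law of its level, and hence of the sample, is the same under $\P_0$ and $\P_1$. The sum of the two risks is therefore at least $\beta_{2n}\|f_1\|^2/(24\ee)$.

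\paragraph{Case (P-E)}
Let $k\ge3$ be the smallest integer with $\gamma_k/t_k\le\rho_n$, so that $k\le C(\log(1/\rho_n))^{1/(2a)}$. Take $m=1$, $\psi_1=u_k/5$ and $\varrho=c_1\gamma_k/t_k$. Then $f_1=d_1u_k/(45\lambda_k)$ satisfies $\|f_1\|^2\asymp c_1\gamma_k$ and $\|f_1\|_\gamma^2\asymp c_1$. For small $c_1$ both laws belong to $\cP$, and the same two-point bound gives $\cR_n^*\ge c\gamma_k$. \qed

\section{Proof of Theorem \ref{t:adapt}}

\paragraph{The risk bound}
Let $A_m\ge1$, and let $\theta>0$ be a small constant. In the construction with $m$ cells, put
\[
h=\lambda\,\frac{\varphi}{Q}\ \text{ on }[m^{-1-\eta},1/m]\subset I_1,\qquad \lambda=\frac{\theta m^{-\nu/2}\log m}{A_m},
\]
and $h=0$ elsewhere. Then $h\le\theta m^{1+\eta-\nu/2}\log m\le1/2$ for large $m$, and $d_1=\theta m^{-\nu/2}$. Let $\P_1$ and $\P_0$ correspond to $\omega=(1,0,\dots,0)$ and $\omega=0$. By Lemma~\ref{l:sob}, both laws belong to $\cP$ for small $\theta$, with $f_0=0$ and $\|f_1\|^2\asymp\theta^2m^{-2p}$. Since $h^2/q\le\lambda^2\varphi$ and $n\le2m^\nu A_m$, the bound \eqref{kl} gives
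\[
\KL(\P_1\,\|\,\P_0)\le\frac12+\frac{n\lambda^2A_m}{2\log m}\le\frac12+\theta^2\log m .
\]

Let $E=\{\|\bar f_n\|\ge\|f_1\|/2\}$, and suppose that $\P_1(E)\ge1/2$. By the data processing inequality,
\[
\KL(\P_1\,\|\,\P_0)\ge\P_1(E)\log(1/\P_0(E))-\log2,
\]
so that $\P_0(E)\ge m^{-2\theta^2}/(4\ee)$. The risk under $\P_0$ is then at least $c\theta^2m^{-2p-2\theta^2}$. By hypothesis it is $O(m^{-2p-\nu\epsilon})$, because $n\ge m^\nu$. If $2\theta^2<\nu\epsilon$, this is impossible for large $m$. Hence $\P_1(E)<1/2$, and the risk under $\P_1$ is at least
\[
\|f_1\|^2/8\ge cm^{-2p}\ge c(A_m/n)^{2p/\nu}.
\]

\paragraph{Unboundedness of $A_m$}
Suppose that $(A_m)$ is bounded. For large $m$, put $m_0=m$ and $m_{i+1}=\lfloor m_i^{1+\eta}\rfloor$. The intervals $[m_i^{-1-\eta},1/m_i]$ cover $(0,1/m]$, and $\log m_i\ge(1+\eta/2)^i\log m$. Summing a geometric series gives $\int_0^{1/m}\varphi\le C/\log m$. As $\varphi$ is non-increasing, it follows that $x\varphi(x)\to0$ as $x\to0$. Thus $\varphi=qQ^2$ near zero, and $\Lambda<\infty$.

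\paragraph{The model of AJ}
If $Q$ is constant, the response $Q\chi(Z,W)$ is a fixed bounded function of $(Z,W)$. Add independent $N(0,\sigma^2)$ noise to it. This preserves Assumption~\ref{a:data} and does not increase the divergence. For $a>1/2$ the law $\Pi$ has a bounded density, and hence so has $(Z,W)$, uniformly in $m$. This gives Assumption~1 of AJ. Their Assumptions 2 and 3 follow from the choice of the basis and Lemma~\ref{l:bias}.

Their Assumption~4 asks that the joint densities of $(Z_0,W_0)$ and $(Z_k,W_k)$, $k\ge1$, be bounded in $L^2$. Given the leaves, the two pairs are independent. Each has density at most $Cm\1_{J_j}(w)$ if the visible level is in $I_j$, and at most $C$ if no leaf is visible. A level in $I_j$ is visible at a given time with probability at most $1/m$. Two distinct leaves with levels in $I_j$ and $I_{j'}$ cover $0$ and $k$, respectively, with probability at most $m^{-2}$. A single leaf can cover both times only if its level is in $I_1$, because all other leaves have length one. The joint density is therefore at most
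\[
C\big(1+m\1_{J_1}(w)\1_{J_1}(w')\big),
\]
whose $L^2$ norm is bounded uniformly in $m$ and $k$. \qed

\end{document}
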